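\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper]{geometry}
\usepackage{setspace}
\usepackage[round]{natbib}
\usepackage{tikz}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue, linkcolor=blue}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Margin}{\mathrm{Margin}}

\begin{document}

\onehalfspacing

\title{May's Theorem for three alternatives from two inequalities: \\ a short route to Minimax voting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holliday and Pacuit proved that in elections with two or three alternatives, a voting method can elect only Minimax winners if it satisfies May's axioms, positive involvement, near immunity to spoilers, homogeneity, and block preservation. Their proof first derives Condorcet consistency and then works through a classification of margin graphs. We give a shorter proof that needs neither step. It consists of two inequalities, which together say that any head-to-head loss of a winner is a weakest edge of a majority cycle. Each inequality takes one profile construction. The same two calculations also prove a related theorem of Brandt, Dong, and Peters.
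\end{abstract}

\section{Introduction}

With two alternatives, equal treatment and responsiveness to voters force majority rule, and the reason fits in a paragraph (\citealt{May1952}). With three alternatives, majorities can form a cycle. \citet{Condorcet1785} proposed to break the cycle at its weakest edge, which amounts to using the Minimax method (\citealt{Simpson1969}, \citealt{Kramer1977}). \citet{HP2025} showed that this solution is also forced, up to tiebreaking, once four further axioms are added to May's. The purpose of this note is to give a short proof of their theorem, with no change in its hypotheses or conclusion.

The original proof starts from the profile. After establishing Condorcet consistency, it sorts the remaining margin graphs into four types, checks that the list is exhaustive, subdivides one of the types, and compares the voting method with Minimax on each. It uses four profile constructions in all. We start instead from a winner $x$ and an alternative $y$ that beats $x$. Where $z$ is the third alternative, we show that
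\[
\Margin(z,y)\geq \Margin(y,x)\qquad\mbox{and}\qquad \Margin(x,z)\geq \Margin(y,x).
\]
So each rival of $x$ has a loss at least as large as any loss of $x$, which makes $x$ a Minimax winner. The argument never asks what shape the margin graph has, so zero margins, equal margins, and Condorcet winners and losers need no separate treatment. Weak positive responsiveness, homogeneity, and block preservation enter the three-alternative argument only through one three-sentence lemma.

The devices we use have clear antecedents. The first inequality says that winners are \textit{defensible} in the sense of \citet{Holliday2024}. For Condorcet-consistent methods, the idea of proving this by adding voters is due to \citet{Moulin1988} and \citet{Perez1995}; we apply it directly to the spoiler axiom. For the second inequality, we scale the profile, pad it with blocks of voters, and then delete voters. This adapts the ``descending case'' of Holliday and Pacuit, who also observe in a footnote that defensibility does not settle that case. \citet{Brandt2025} likewise begin with defensibility when deriving Minimax from a different list of axioms. Finally, the two inequalities together are the three-alternative form of the condition defining Split Cycle (\citealt{HP2023}). Our contribution is to prove this condition directly, for arbitrary margins, and thereby to remove the preliminary Condorcet argument and the classification.

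Section \ref{Prelim} gives the definitions and handles two alternatives. Section \ref{Main} contains the proof for three. Section \ref{Variants} adapts it to other lists of axioms, and Section \ref{Conclusion} concludes. No outside result is used in any of the proofs.

\section{Preliminaries}\label{Prelim}

Voters are drawn from a countably infinite set and alternatives from a set with at least three elements. A \textit{profile} $\bP$ gives each of finitely many voters, at least one, a strict weak order (a ranking that may contain ties) on a set $X(\bP)$ of alternatives. Throughout, $X(\bP)$ has two or three elements. A \textit{voting method} $F$ selects a nonempty set $F(\bP)\subseteq X(\bP)$ of \textit{winners} in every such profile.

We write $xyz$ for the linear order with $x$ first, $y$ second, and $z$ last, and $\bP_{\mid Y}$ for the restriction of all rankings in $\bP$ to $Y$. The profile $2\bP$ consists of $\bP$ and a copy of $\bP$ on new voters, and $8\bP$ is the result of doubling three times. A \textit{block} is a group of voters who between them submit each linear order of $X(\bP)$ exactly once.

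Let $\Margin_\bP(x,y)$ be the number of voters ranking $x$ above $y$, less the number ranking $y$ above $x$. When this is positive, $x$ \textit{beats} $y$. A \textit{Condorcet winner} beats every other alternative. The \textit{score} of $x$ is
\[
s_\bP(x)=\max_{y\in X(\bP)\setminus\{x\}}\Margin_\bP(y,x),
\]
and the \textit{Minimax winners} are the alternatives of least score. We say that $F$ \textit{refines Minimax} if in every profile, every member of $F(\bP)$ is a Minimax winner.

The following axioms are those of \citealt{HP2025}, where their motivation and history can be found. The first three are May's, with a weakened form of responsiveness.

\begin{definition}\label{Axioms} A voting method $F$ satisfies:
\begin{enumerate}
\item \textit{anonymity} if renaming the voters never changes the winners;
\item \textit{neutrality} if renaming the alternatives renames the winners in the same way;
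\item \textit{weak positive responsiveness} if a winner $x$ becomes the only winner whenever one voter moves $x$ from uniquely last to uniquely first and changes nothing else;
\item \textit{positive involvement} if a winner $x$ remains a winner whenever we add a voter who ranks $x$ uniquely first;
\item \textit{near immunity to spoilers} if whenever $X(\bP)=\{x,y,z\}$, $F(\bP_{\mid\{x,y\}})=F(\bP_{\mid\{y,z\}})=\{y\}$, and $z\notin F(\bP)$, we have $y\in F(\bP)$;
\item \textit{homogeneity} if $F(\bP)\subseteq F(2\bP)$ for every $\bP$;
\item \textit{block preservation} if every winner remains a winner whenever we add a block.
\end{enumerate}
\end{definition}

Holliday and Pacuit state the fifth axiom for any number of alternatives; above is its three-alternative instance. From May's Theorem we need only the following part, for which we recall the standard argument.

\begin{lemma}[\citealt{May1952}]\label{May} Let $F$ satisfy anonymity, neutrality, and weak positive responsiveness. If $X(\bP)=\{x,y\}$ and $y$ beats $x$, then $F(\bP)=\{y\}$.
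\end{lemma}

\begin{proof} Suppose $x\in F(\bP)$, and let $\Margin_\bP(y,x)$ voters switch from $yx$ to $xy$. By weak positive responsiveness, $x$ is now the only winner. But up to the names of voters, the new profile is $\bP$ with $x$ and $y$ interchanged, so $y$ is a winner by anonymity and neutrality, a contradiction.
\end{proof}

\section{Main result}\label{Main}

\begin{theorem}[\citealt{HP2025}]\label{MainThm} If a voting method on the profiles with two or three alternatives satisfies the axioms of Definition \ref{Axioms}, then it refines Minimax.
\end{theorem}

Fix such a method $F$. In the next three lemmas, $\bP$ is any three-alternative profile, and $x,y,z$ are its alternatives, listed in any order. A \textit{tilted block} is a block in which the voter with $zyx$ has switched to $xzy$.

\begin{lemma}\label{Sole} Let $x\in F(\bP)$. If $\bR$ results from $8\bP$ by adding one tilted block, any number of ordinary blocks, and any number of voters with $xyz$, then $F(\bR)=\{x\}$.
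\end{lemma}

\begin{proof} By homogeneity, $x$ wins in $8\bP$. By block preservation and positive involvement, $x$ still wins after all the additions, if we leave the tilted block untilted. Tilting it then makes $x$ the only winner by weak positive responsiveness.
\end{proof}

We record the margins of a profile as the triple of integers
\[
\mu(\bP)=\big(\Margin_\bP(y,x),\ \Margin_\bP(z,y),\ \Margin_\bP(x,z)\big).
\]
This triple is additive over voters. The picture shows $\mu(\bP)=(r,k,n)$, with weights of either sign, and the table lists the contributions we need.

\begin{center}
\begin{minipage}{2in}\centering
\begin{tikzpicture}
\node[circle,draw,minimum width=0.25in] at (0,0) (x) {$x$};
\node[circle,draw,minimum width=0.25in] at (3,0) (y) {$y$};
\node[circle,draw,minimum width=0.25in] at (1.5,1.5) (z) {$z$};
\path[->,draw,thick] (y) to node[fill=white] {$r$} (x);
\path[->,draw,thick] (z) to node[fill=white] {$k$} (y);
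\path[->,draw,thick] (x) to node[fill=white] {$n$} (z);
\end{tikzpicture}
\end{minipage}\quad
\begin{minipage}{2.8in}\centering
\begin{tabular}{l|c}
 & contribution to $\mu$ \\ \hline
block & $(0,0,0)$ \\
tilted block & $(-2,0,2)$ \\
voter with $xyz$ & $(-1,-1,1)$ \\
voter with $zxy$ & $(-1,1,-1)$
\end{tabular}
\end{minipage}
\end{center}

\begin{lemma}\label{First} If $x\in F(\bP)$ and $y$ beats $x$, then $\Margin_\bP(z,y)\geq\Margin_\bP(y,x)$.
\end{lemma}

\begin{proof} Let $\mu(\bP)=(r,k,n)$, so $r\geq 1$, and suppose $k<r$. Form $\bR$ by adding to $8\bP$ a tilted block and $8r-3$ voters with $xyz$. Then $F(\bR)=\{x\}$ by Lemma \ref{Sole}, while
\[
\Margin_\bR(y,x)=1\qquad\mbox{and}\qquad\Margin_\bR(z,y)=8(k-r)+3<0.
\]
So $y$ beats both $x$ and $z$ in $\bR$. As $z\notin F(\bR)$, Lemma \ref{May} and near immunity to spoilers give $y\in F(\bR)$, a contradiction.
\end{proof}

For the second inequality, we delete voters who rank $z$ first until Lemma \ref{First} rules out both $x$ and $y$.

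\begin{lemma}\label{Second} If $x\in F(\bP)$ and $y$ beats $x$, then $\Margin_\bP(x,z)\geq\Margin_\bP(y,x)$.
\end{lemma}

\begin{proof} Let $\mu(\bP)=(r,k,n)$, so $k\geq r\geq 1$ by Lemma \ref{First}, and suppose $n<r$. Put $t=4(k-r)+2$ and $h=4(k+r)$. Form $\bR$ by adding to $8\bP$ a tilted block and $t$ ordinary blocks, so $F(\bR)=\{x\}$ by Lemma \ref{Sole}. Form $\bQ$ by deleting the voter with $zxy$ from each of these $t$ blocks. Then
\[
\mu(\bQ)=(8r-2+t,\ \ 8k-t,\ \ 8n+2+t)=\big(h,\ \ h-2,\ \ h+4-8(r-n)\big).
\]
The first two entries are positive, and the third is at most $h-4$. Now apply Lemma \ref{First} to $\bQ$ twice. Since $y$ beats $x$ and $\Margin_\bQ(z,y)<\Margin_\bQ(y,x)$, we have $x\notin F(\bQ)$. Since $z$ beats $y$ and $\Margin_\bQ(x,z)<\Margin_\bQ(z,y)$, we have $y\notin F(\bQ)$. So $z\in F(\bQ)$. Putting the deleted voters back gives $z\in F(\bR)$ by positive involvement, a contradiction.
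\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}] Let $x\in F(\bP)$. If nothing beats $x$, then $s_\bP(x)\leq 0\leq\Margin_\bP(x,y)\leq s_\bP(y)$ for every $y\neq x$. Otherwise, choose $y$ with $\Margin_\bP(y,x)=s_\bP(x)>0$. By Lemma \ref{May}, there is a third alternative $z$, and Lemmas \ref{First} and \ref{Second} give $s_\bP(y)\geq s_\bP(x)$ and $s_\bP(z)\geq s_\bP(x)$. Either way, $x$ is a Minimax winner.
\end{proof}

\begin{remark} Every ballot that we add, delete, or alter is a linear order, and the other ballots are only counted and copied. So the proof, like the original one, also applies when the admissible ballots are the linear orders, the truncated rankings, or all asymmetric relations.
\end{remark}

\section{Varying the axioms}\label{Variants}

The proof of Theorem \ref{MainThm} is now complete. In this section, we check that it also delivers the known variants of the theorem. The first two are due to Holliday and Pacuit. Call $F$ \textit{Condorcet consistent} if a Condorcet winner is always its only winner.

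\begin{proposition}[\citealt{HP2025}] Theorem \ref{MainThm} remains true (1) if anonymity is omitted, and (2) if Condorcet consistency is assumed in place of near immunity to spoilers.
\end{proposition}

\begin{proof} For (1), only Lemma \ref{May} uses anonymity, and we reprove it by condensing Holliday and Pacuit's argument. Suppose $X(\bP)=\{x,y\}$, $y$ beats $x$, and $x\in F(\bP)$. Form $\bR$ from $8\bP$ by switching one voter from $yx$ to $xy$. Then $y$ still beats $x$, and $F(\bR)=\{x\}$ by homogeneity and weak positive responsiveness. Delete blocks from $\bR$ until no voter with $xy$ is left. The resulting profile $\bQ$ still has a voter with $yx$, and $F(\bQ)=\{x\}$ by block preservation. Now switch all voters with $yx$ in $\bQ$ to $xy$. The only winner is then $x$ by weak positive responsiveness, but $y$ by neutrality, a contradiction.

For (2), near immunity is used only to contradict $F(\bR)=\{x\}$ at the end of the proof of Lemma \ref{First}, where $y$ is a Condorcet winner of $\bR$.
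\end{proof}

The last variant is the theorem of Brandt, Dong, and Peters, who work with linear ballots. Say that $F$ satisfies \textit{singleton negative involvement} if $F(\bP)\neq\{z\}$ implies $F(\bP')\neq\{z\}$ whenever $\bP'$ results from $\bP$ by adding a voter who ranks $z$ uniquely last.

\begin{proposition}[\citealt{Brandt2025}] If a voting method $F$ on three-alternative profiles satisfies Condorcet consistency, homogeneity, positive involvement, and singleton negative involvement, then it refines Minimax.
\end{proposition}

\begin{proof} It suffices to reprove Lemmas \ref{First} and \ref{Second}. Let $x\in F(\bP)$ and $\mu(\bP)=(r,k,n)$ with $r\geq 1$. By homogeneity, $x\in F(8\bP)$.

Suppose $k<r$, and add $8r-3$ voters with $xyz$ to $8\bP$. Then $x$ wins by positive involvement. But the first two entries of $\mu$ are now $3$ and $8(k-r)+3<0$, so $y$ is a Condorcet winner, a contradiction. This proves Lemma \ref{First}.

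Thus $k\geq r$. Suppose $n<r$, define $t$ and $h$ as before, and form $\bQ$ by adding $t$ voters with $yxz$ to $8\bP$. Then $\mu(\bQ)=\big(h+2,\ h-2,\ h+2-8(r-n)\big)$. The entries strictly decrease and the first two are positive, so Lemma \ref{First} again leaves $F(\bQ)=\{z\}$. As $F(8\bP)\neq\{z\}$, this contradicts singleton negative involvement.
\end{proof}

\section{Conclusion}\label{Conclusion}

The axioms of Holliday and Pacuit lead to Minimax because they allow a winner to lose a head-to-head contest only along a weakest edge of a cycle. Adding voters bounds that loss by one of the other two edges, and deleting voters bounds it by the other. The second step relies on there being just one alternative left after two have been ruled out. It therefore does not answer their question of what the axioms imply for four or more alternatives.

\end{document}
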